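\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fatou's theorem in $\T^\infty$ from one inequality]{Fatou's theorem in the
infinite-dimensional polydisc from a single maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Fatou theorem of Aleman, Olsen and
Saksman on the infinite-dimensional torus. The weak type estimate, the existence of
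radial limits and the $H^1$ maximal inequality all follow from one elementary lemma,
with explicit constants and without one-variable boundary theory. The same lemma
identifies the radial limit, so that their Marcinkiewicz--Zygmund theorem needs no
separate proof.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns boundary values of harmonic and analytic functions of infinitely
many variables. The boundary in question is the compact group
$\T^\infty=(\R/2\pi\Z)^\infty$, with normalised Haar measure $m$. Its characters are
the functions $e^{i\nu\cdot\theta}$, where $\nu$ runs through the set $\Z_0^\infty$
of finitely supported integer sequences. A finite complex Borel measure $\mu$ has
total variation norm $\|\mu\|$ and Fourier coefficients
\[
 \widehat\mu(\nu)=\int_{\T^\infty}e^{-i\nu\cdot\theta}\,d\mu(\theta),
\]
and its \emph{spectrum} is the set where $\widehat\mu\ne0$. Let $\N_0^\infty$ consist
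of those $\nu\in\Z_0^\infty$ with no negative entry, and put
\[
 \Gamma=\N_0^\infty\cup(-\N_0^\infty).
\]
A measure is \emph{analytic} if its spectrum lies in $\N_0^\infty$. We identify
$f\in L^1(\T^\infty)$ with $f\,dm$, and $H^1(\T^\infty)$ is the space of analytic $f$.

On the circle, the Poisson integral of a measure converges to its density along almost
every radius. In infinitely many variables the manner of approach is decisive. Aleman,
Olsen and Saksman \cite{AOS} showed that unrestricted radial convergence can fail
almost everywhere for a bounded analytic function. Their main theorem
\cite[Theorem~1]{AOS} says that the classical results survive, for measures with
spectrum in $\Gamma$, along the curves
\[
 (re^{i\theta_1},\,r^2e^{i\theta_2},\,r^3e^{i\theta_3},\ldots),\qquad r\nearrow1 .
\]

Our aim is a simpler proof of that theorem. We derive its maximal inequalities and
its almost everywhere statements from a single estimate, Lemma~\ref{le:main}, whose
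proof takes the maximum of finitely many partial sums and integrates. Apart from basic
measure theory and the density of trigonometric polynomials, we use only the
majorisation of a bounded subharmonic function by its Poisson integral. No covering
lemma, differentiation theorem, interpolation theorem or previously known maximal
inequality is needed.

Section~\ref{se:fatou} contains the result, Theorem~\ref{th:fatou}, and its proof,
followed by the F.~and M.~Riesz theorem and an extension to other curves. As stated
here, Theorem~\ref{th:fatou} also contains the Marcinkiewicz--Zygmund type theorem
\cite[Theorem~2]{AOS}, under a weaker hypothesis. Section~\ref{se:example} shows that
the hypothesis is strictly weaker and recalls a question that we do not settle.

\section{The Fatou and Riesz theorems in $\T^\infty$}\label{se:fatou}

The proof in \cite{AOS} is a transference argument. It cuts the polydisc into discs,
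shows that on almost every disc one has the Poisson integral of a measure, and applies
three theorems there: Fatou's theorem for measures, the weak type maximal inequality,
and the $H^1$ maximal theorem. Fubini's theorem carries the conclusions back to
$\T^\infty$. Showing that singular measures have limit zero takes a further argument,
with estimates for quotients of infinite products of Poisson kernels.

Several later papers are close to this one. Defant and Schoolmann \cite{DS} prove the
weak type estimate and almost everywhere convergence for Poisson integrals of $L^1$
functions along a flow in a compact group; their main tool is a Hardy--Littlewood
maximal operator on the group. Brevig \cite{Brevig} gives an elementary proof of the
F.~and M.~Riesz theorem on $\T^\infty$ by a norm estimate, which bypasses pointwise
limits and maximal functions. Sun, Lu and Zu \cite{SLZ} obtain maximal inequalities in
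$L^p$, $p>1$, for general increasing approaches by the martingale method of Rota and
Doob.

We start instead from Garsia's proof \cite{Garsia} of Hopf's maximal ergodic theorem.
Dominating Poisson integrals by ergodic averages is a standard device, see
\cite{Stein}, and the use of Hopf's theorem over short times is the theme of the local
ergodic theorems, see \cite{Krengel,AK}. The step we add is to integrate Garsia's
pointwise inequality against a test function. The resulting error vanishes near the
boundary, and what remains is an inequality between measures. This controls the radial
limits of an arbitrary measure with spectrum in $\Gamma$, singular part included.

Let us fix notation. Put $\omega=(1,2,3,\ldots)$ and $[\nu]=\sum_j\omega_j|\nu_j|$.
As in \cite{AOS}, define for $\xi=re^{it}$ in the unit disc $\D$
\[
 \mu_\xi(\theta)=\sum_{\nu\in\Z_0^\infty}\widehat\mu(\nu)\,r^{[\nu]}
 e^{i\nu\cdot(\theta+t\omega)},
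 \qquad M\mu(\theta)=\sup_{0<r<1}|\mu_r(\theta)| .
\]
Since $\sum_\nu r^{[\nu]}=\prod_j(1+r^{\omega_j})/(1-r^{\omega_j})<\infty$, the series
converges absolutely and $\mu_r(\theta)$ is continuous in $(r,\theta)$.

\begin{theorem}\label{th:fatou}
Let $\mu$ be a finite complex Borel measure on $\T^\infty$, with Lebesgue
decomposition $d\mu=f\,dm+d\mu_s$.

\smallskip\noindent{\bf (i)}\quad We have $\|\mu_\xi\|_1\le\|\mu\|$ for all
$\xi\in\D$, and $\mu_r\to\mu$ weak-$*$ as $r\nearrow1$.

\smallskip\noindent{\bf (ii)}\quad If the spectrum of $\mu$ lies in $\Gamma$, then
\[
 m\{M\mu>\lambda\}\le\frac{2\|\mu\|}{\lambda}\qquad(\lambda>0),
\]
and $\mu_r\to f$ almost everywhere as $r\nearrow1$.

\smallskip\noindent{\bf (iii)}\quad If $g\in L^1(\T^\infty)$ has spectrum in $\Gamma$,
then $g_r\to g$ almost everywhere and in $L^1$.

\smallskip\noindent{\bf (iv)}\quad If $\mu$ is analytic, then
$\|M\mu\|_1\le2e\|\mu\|$. In particular, $\|Mg\|_1\le2e\|g\|_1$ for
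$g\in H^1(\T^\infty)$.
\end{theorem}

The proof uses the Poisson integral in the direction $\omega$. For $h\in C(\T^\infty)$
set $Q_0h=h$ and
\[
 Q_yh(\theta)=\frac1\pi\int_\R h(\theta+t\omega)\,\frac{y}{y^2+t^2}\,dt
 \qquad(y>0).
\]
These operators are positive, fix the constants, and are symmetric with respect to
$m$; in particular they preserve integrals. As $Q_y$ multiplies $e^{i\nu\cdot\theta}$
by $e^{-y|\omega\cdot\nu|}$, they form a semigroup, and every trigonometric polynomial
$\psi$ satisfies
\begin{equation}\label{eq:lip}
 |Q_y\psi-\psi|\le yL_\psi,\qquad\text{where}\quad
 L_\psi=\sum_\nu|\omega\cdot\nu|\,|\widehat\psi(\nu)| .
\end{equation}
Comparing kernels, we also see that
\begin{equation}\label{eq:harnack}
 Q_sh\ge\frac sy\,Q_yh\qquad(h\ge0,\ \ 0\le s\le y,\ \ y>0).
\end{equation}

\begin{lemma}\label{le:main}
Let $v_y(\theta)\ge0$ be continuous on $(0,\infty)\times\T^\infty$, and suppose that
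$v_{y+s}\le Q_sv_y$ for all $y,s>0$. Given $\lambda,\delta>0$, let
$E=\{\sup_{0<y<\delta}v_y>\lambda\}$. Then, for every trigonometric polynomial
$\psi\ge0$,
\begin{equation}\label{eq:main}
 \lambda\int_E\psi\,dm\le
 2\liminf_{\eps\to0}\int_{\T^\infty}(\psi+\delta L_\psi)\,v_\eps\,dm .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps\in(0,\delta)$, write $A=Q_\eps$, $h=2v_\eps$, $N=\lfloor\delta/\eps\rfloor$,
and define
\[
 S_n=\sum_{k=0}^{n-1}A^kh-n\lambda,\qquad W=\max_{0\le n\le N}S_n\ge S_0=0 .
\]
For $1\le n\le N$ we have $S_n=h-\lambda+AS_{n-1}\le h-\lambda+AW$. Hence
\[
 \lambda\one_{\{W>0\}}+W\le h+AW,
\]
this being trivial where $W=0$. Multiply by $\psi$ and integrate. By the symmetry of
$A$, by \eqref{eq:lip}, and since $\int W\,dm\le N\int h\,dm$,
\begin{equation}\label{eq:garsia}
 \lambda\int_{\{W>0\}}\psi\,dm
 \le\int h\psi\,dm+\int W(A\psi-\psi)\,dm
 \le\int(\psi+\delta L_\psi)\,h\,dm .
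\end{equation}
On the other hand, \eqref{eq:harnack} gives for $n\ge2$
\[
 S_n+n\lambda\ge\sum_{k=0}^{n-1}\frac{k}{n-1}\,A^{n-1}h
 =n\,A^{n-1}v_\eps\ge n\,v_{n\eps}.
\]
If $\theta\in E$, then $v_y(\theta)>\lambda$ for all $y$ in some subinterval of
$(0,\delta)$. For every small $\eps$ this interval contains a point $n\eps$ with
$2\le n\le N$, and so $W(\theta)\ge S_n(\theta)>0$. Now let $\eps\to0$ in
\eqref{eq:garsia} and use Fatou's lemma.
\end{proof}

For $\psi=1$ we have $L_\psi=0$, and letting $\delta\to\infty$ yields
\begin{equation}\label{eq:weak}
 \lambda\,m\Big\{\sup_{y>0}v_y>\lambda\Big\}\le2\liminf_{\eps\to0}\|v_\eps\|_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:fatou}]
(i)\quad This is the usual approximate identity argument. The function $\mu_\xi$ is a
translate of $\mu_{|\xi|}$, and $\mu_r=K_r*\mu$, where
\[
 K_r(\theta)=\sum_\nu r^{[\nu]}e^{i\nu\cdot\theta}
 =\prod_{j=1}^\infty\frac{1-r^{2\omega_j}}{|1-r^{\omega_j}e^{i\theta_j}|^2}
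\]
is non-negative, even, and has integral $1$. This gives the norm bound. Clearly
$\varphi_r\to\varphi$ uniformly for trigonometric polynomials. By density, the same
holds for all $\varphi\in C(\T^\infty)$, and $g_r\to g$ in $L^1$ for all
$g\in L^1(\T^\infty)$. Thus $\int\varphi\mu_r\,dm=\int\varphi_r\,d\mu\to\int\varphi\,d\mu$,
which is the weak-$*$ convergence.

\smallskip
(ii)\quad Write $u_y=\mu_{e^{-y}}$. Since $[\nu]=|\omega\cdot\nu|$ on $\Gamma$, we have
$u_{y+s}=Q_su_y$. So the lemma applies to $v_y=|u_y|$, and the weak type estimate is
\eqref{eq:weak} together with (i).

Next, let $U=\limsup_{r\nearrow1}|\mu_r|$. The set $\{U>\lambda\}$ is contained in $E$
for every $\delta$. Moreover, $|\mu_r|\le K_r*|\mu|$, which tends weak-$*$ to $|\mu|$
by (i). Letting $\delta\to0$ in \eqref{eq:main}, we therefore get
\[
 \lambda\int_{\{U>\lambda\}}\psi\,dm\le2\int\psi\,d|\mu| .
\]
By uniform approximation this holds for all continuous $\psi\ge0$, so that
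$\lambda\one_{\{U>\lambda\}}\,dm\le2\,d|\mu|$ as measures. Comparing absolutely
continuous parts gives $\lambda\one_{\{U>\lambda\}}\le2|f|$ almost everywhere. The
supremum over rational $\lambda>0$ yields
\[
 \limsup_{r\nearrow1}|\mu_r|\le2|f|\qquad\text{almost everywhere.}
\]
Apply this to the measures $\mu-cm$, $c\in\Q+i\Q$, whose spectra also lie in $\Gamma$.
Outside one null set we obtain, for all these $c$,
\[
 \limsup_{r\nearrow1}|\mu_r(\theta)-f(\theta)|\le3|f(\theta)-c| .
\]
It remains to let $c\to f(\theta)$, as in Lebesgue's treatment of Lebesgue points.

\smallskip
(iii)\quad The pointwise convergence is the case $d\mu=g\,dm$ of (ii), and the norm
convergence was shown in (i).

\smallskip
(iv)\quad Now $[\nu]=\omega\cdot\nu\ge0$ on the spectrum of $\mu$. For fixed $y>0$ and
$\theta$, the function
\[
 F(t+is)=u_{y+s}(\theta+t\omega)
 =\sum_\nu\widehat\mu(\nu)\,e^{-y[\nu]}e^{i\nu\cdot\theta}\,e^{i[\nu](t+is)}
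\]
is therefore bounded and continuous for $s\ge0$, and holomorphic for $s>0$. For
$a>0$, the bounded subharmonic function $\log^+(|F|/a)$ is majorised by the Poisson
integral of its values on $\R$. At the point $is$, this says that
$v_y=\log^+(|u_y|/a)$ satisfies $v_{y+s}\le Q_sv_y$. By \eqref{eq:weak} with
$\lambda=1$,
\[
 m\{M\mu>ea\}\le2\liminf_{n\to\infty}\int\log^+\frac{|u_{1/n}|}{a}\,dm .
\]
Integrate over $0<a<\infty$. Since $\int_0^\infty\log^+(x/a)\,da=x$ for $x\ge0$,
Fatou's lemma, Tonelli's theorem and (i) give
\[
 e^{-1}\|M\mu\|_1\le2\liminf_{n\to\infty}\|u_{1/n}\|_1\le2\|\mu\| .\qedhere
\]
\end{proof}

The idea of reaching the exponent $1$ through subharmonicity, used in (iv), is due to
Hardy and Littlewood \cite{HL}; its logarithmic form is familiar from the theory of
Hardy martingales. As in \cite{AOS}, the theorem yields the following classical result
of Helson and Lowdenslager \cite{HeLo}.

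\begin{corollary}[F.~and M.~Riesz theorem]
An analytic measure $\mu$ on $\T^\infty$ has no singular part.
\end{corollary}

\begin{proof}
By (ii), (iv) and dominated convergence, $\mu_r\to f$ in $L^1$. By (i), $d\mu=f\,dm$.
\end{proof}

The choice $\omega_j=j$ played no role beyond making $\sum_\nu r^{[\nu]}$ finite and
$\mu_\xi$ independent of the choice of $\arg\xi$. So we have also proved the following.

\begin{corollary}\label{co:general}
Let $\omega_j>0$ be real numbers with $\sum_jr^{\omega_j}<\infty$ for all $0<r<1$.
Then Theorem~\ref{th:fatou} holds, with the same constants, along the curves
$(r^{\omega_1}e^{i\theta_1},r^{\omega_2}e^{i\theta_2},\ldots)$. In {\rm(i)}, any fixed
choice of $t=\arg\xi$ may be used.
\end{corollary}

\begin{remark}
For integers $\omega_j$, Corollary~\ref{co:general} contains \cite[Theorem~3]{AOS}.
Non-integer exponents are proposed in \cite[Remark~3]{AOS}, where it is noted that the
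infinite length of $\R$ complicates transference. That issue does not arise here.
\end{remark}

\section{An example and an open question}\label{se:example}

In \cite[Theorem~2]{AOS} the limit $\mu_r\to f$ is obtained when $f$ and $\mu_s$ each
have spectrum in $\Gamma$. Theorem~\ref{th:fatou} asks this only of their sum, which is
a weaker requirement.

\begin{example}
Let $\tau$ be the normalised Haar measure of the subgroup $\{\theta_1+\theta_2=0\}$,
and put
\[
 d\mu=\cos(\theta_1-\theta_2)\,(dm-d\tau).
\]
The spectrum of $m-\tau$ consists of the points $(k,k,0,\ldots)$ with $k\neq0$. That of
$\mu$ is thus contained in $\{(k\pm1,k\mp1,0,\ldots):k\ne0\}\subset\Gamma$. But $\tau$
is singular, so $f=\cos(\theta_1-\theta_2)$, and the spectrum $\{\pm(1,-1,0,\ldots)\}$
of $f$ is disjoint from $\Gamma$.
\end{example}

In part (ii), the condition on the spectrum served only to give $u_{y+s}=Q_su_y$.
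Without it, one is led to the semigroup of convolutions with $K_{e^{-y}}$, whose
infinite product kernels do not obey \eqref{eq:harnack}. The results of \cite{SLZ}
apply to this semigroup in $L^p$ for $p>1$. Our argument does not decide the endpoint
problem, which goes back to \cite[Question~1]{AOS}.

\begin{question}
Does $m\{M\mu>\lambda\}\le C\|\mu\|/\lambda$ hold for all finite measures on
$\T^\infty$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} M.~A. Akcoglu and U.~Krengel, \emph{A differentiation theorem for additive
processes}, Math. Z. \textbf{163} (1978), 199--210.

\bibitem{AOS} A.~Aleman, J.-F. Olsen and E.~Saksman, \emph{Fatou and brothers Riesz
theorems in the infinite-dimensional polydisc}, J. Anal. Math. \textbf{137} (2019),
429--447. Numbering follows arXiv:1512.01509.

\bibitem{Brevig} O.~F. Brevig, \emph{Two footnotes to the F.~\& M.~Riesz theorem},
arXiv:2407.06843.

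\bibitem{DS} A.~Defant and I.~Schoolmann, \emph{Riesz means in Hardy spaces on
Dirichlet groups}, arXiv:1908.06458.

\bibitem{Garsia} A.~M. Garsia, \emph{A simple proof of E.~Hopf's maximal ergodic
theorem}, J. Math. Mech. \textbf{14} (1965), 381--382.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{A maximal theorem with
function-theoretic applications}, Acta Math. \textbf{54} (1930), 81--116.

\bibitem{HeLo} H.~Helson and D.~Lowdenslager, \emph{Prediction theory and Fourier
series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem{Krengel} U.~Krengel, \emph{A local ergodic theorem}, Invent. Math. \textbf{6}
(1969), 329--333.

\bibitem{Stein} E.~M. Stein, \emph{Topics in harmonic analysis related to the
Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{SLZ} J.~Sun, Y.~Lu and C.~Zu, \emph{Radial convergence and divergence along
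monotone approaches in the infinite-dimensional polydisc}, arXiv:2608.03164.

\end{thebibliography}

\end{document}
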